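\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\Ohat}{\widehat{O}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\Snew}{S^{\textup{new}}}

\DeclareMathOperator{\AL}{AL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Clf}{Clf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
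\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{alg}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Ternary orthogonal modular forms and the discriminant kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hein, Tornar\'ia, and Voight that ternary orthogonal modular forms with radical character are quaternionic modular forms with prescribed Atkin--Lehner signs. The argument is the same at every prime and needs no structure theory for lattices or orders.
\end{abstract}

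\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Birch \cite{Birch} found that the neighbor relation on a genus of positive definite ternary quadratic forms is a fast source of Hecke eigenvalues, but that it misses many newforms. Tornar\'ia \cite{Tornaria} enlarged the Hecke module to recover them in squarefree level, and Hein \cite{Hein} carried Birch's construction to totally real fields. Hein--Tornar\'ia--Voight \cite{HTV} then showed that every Atkin--Lehner eigenspace of quaternionic forms is reached by twisting with a suitable \emph{radical character}. Lattices of square half-discriminant have since been studied by De Lauri--Fretwell \cite{DF} and by Bhattacharyya--De Lauri--Fretwell \cite{BDF}, the latter by reduction to that theorem.

The theorem comes down to comparing two compact subgroups of a $\frakp$-adic orthogonal group. In this paper we make the comparison directly, with one identity in the Clifford algebra.

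\subsection*{Results}

Let $F$ be a totally real field with ring of integers $R$, let $k=(k_v)_{v\mid\infty}$ be a vector of positive even integers, and let $\frakN\subseteq R$ be a nonzero ideal. A \emph{sign vector} is an element $\eps\in\prod_{\frakp\mid\frakN}\{\pm1\}$. Write $\Snew_k(\widehat\Gamma_0(\frakN))^\eps$ for the span of the Hilbert newforms of weight $k$, level $\frakN$, trivial central character, and Atkin--Lehner signs $\eps$. We state the application first.

\begin{theorem}[{\cite[Theorem 1.3]{HTV}}]\label{thm:alg}
Suppose that $[F:\Q]$ is even or that $\frakN$ is not a square. Given $F$, $k$, $\eps$, and the factorization of $\frakN$, an explicit algorithm computes the matrices, in a common basis, of the Hecke operators $T_\frakn$ on $\Snew_k(\widehat\Gamma_0(\frakN))^\eps$ for $\frakn$ coprime to $\frakN$. For fixed $F$, $\frakN$, and $k$, it computes $T_\frakp$ in $\widetilde O(d^2\Nm\frakp)$ bit operations, where $d$ is the dimension of this space.
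\end{theorem}

The statement in \cite{HTV} names only $F$ and $\frakN$ as fixed. The running time analysis there \cite[\S8]{HTV} takes no weight as input, so we read the bound with $k$ fixed too, and we claim no uniformity in $k$.

Now let $V$ be a totally positive definite ternary quadratic space over $F$. Let $\Lambda\subset V$ be an integral lattice with dual $\Lambda^\sharp$ and half-discriminant $\frakN$, and let $O\subset B$ be the even Clifford algebras of $\Lambda\subset V$. The main theorem is the following; its terms are defined in Sections \ref{sec:amf} and \ref{sec:rad}.

\begin{theorem}[{\cite[Theorems 1.4 and 7.5]{HTV}}]\label{thm:main}
Suppose that $\Lambda^\sharp/\Lambda$ is a cyclic $R$-module. Then the Atkin--Lehner group of $O$ has order $2$ at each $\frakp\mid\frakN$. For every even weight $k$ and sign vector $\eps$, pullback along $\Bhat^\times\to\SO(\Vhat)$ is a Hecke-equivariant bijection
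\[
M_k(\SO(\Lhat),\nu_\eps)\xrightarrow{\ \sim\ }M_k(\Ohat)^\eps,
\]
where $\nu_\eps$ is the radical character. It restricts to a bijection $S_k(\SO(\Lhat),\nu_\eps)\xrightarrow{\sim}S_k(\Ohat)^\eps$ of cuspidal subspaces, and to a bijection of new subspaces.
\end{theorem}

The proof rests on the sequence
\begin{equation}\label{eq:seq}
1\to R_\frakp^\times\to O_\frakp^\times\to\SO(\Lambda_\frakp)\to\Aut(\Lambda_\frakp^\sharp/\Lambda_\frakp),
\end{equation}
which is exact for every integral lattice and every prime. When $\Lambda^\sharp/\Lambda$ is cyclic, the last map is the radical character.

\subsection*{Discussion}

The proof in \cite{HTV} has four stages. It invokes the correspondence between ternary lattices and quaternion orders to match class sets with type sets. It splits off a nonsingular plane from $\Lambda_\frakp$, so that $O_\frakp$ is residually split or residually inert. It quotes the normalizer of an Eichler order and obtains the inert case by base change. Finally, it evaluates the radical character on generators of the normalizer.

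We need none of these stages. Our inputs are the standard basis of a Clifford algebra and the isomorphism $B^\times/F^\times\simeq\SO(V)$. Split, inert, and dyadic primes are treated together, and the structure of the normalizer comes out as a consequence.

The radical character is due to \cite{HTV}; its analogue in rank five appears in Dummigan--Pacetti--Rama--Tornar\'ia \cite{DPRT}. We do not claim \eqref{eq:seq} as a new statement. Madapusi Pera \cite[\S2, especially Lemma 2.6]{MP} identifies the image of the integral Clifford group with the discriminant kernel, in any rank and for odd $p$, by embedding the lattice in a self-dual one. Hashimoto--Lee \cite[\S3]{HL} relate the discriminant kernel of an even ternary $\Z$-lattice to its Clifford algebra. Our proof of \eqref{eq:seq} uses the classical contraction operators, and the step of contracting an element down to a scalar is borrowed from the usual proof that the spinor module is simple \cite{Chevalley}. What we offer is this short argument, which we have not seen elsewhere, and the resulting proof of Theorem \ref{thm:main}.

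Theorem \ref{thm:alg} follows from Theorem \ref{thm:main} along the same lines as in \cite{HTV}, by the Jacquet--Langlands correspondence and Kneser's method.

\subsection*{Organization}

Section \ref{sec:amf} contains definitions. We prove \eqref{eq:seq} in Section \ref{sec:cliff} and Theorem \ref{thm:main} in Section \ref{sec:rad}. In Section \ref{sec:alg} we deduce Theorem \ref{thm:alg}.

\section{Algebraic modular forms}\label{sec:amf}

In this section we fix notation and define the spaces to be compared, following Gross \cite{Gross} and \cite{HTV}. A subscript $\frakp$ denotes completion, a hat denotes finite adelization, and $\varpi$ is a uniformizer at $\frakp$.

Let $Q$ be the quadratic form on $V$ and put $T(x,y)=Q(x+y)-Q(x)-Q(y)$. The Clifford algebra $\Clf(V)$ is generated by $V$ subject to $x^2=Q(x)$, so that $xy+yx=T(x,y)$. Its even part $B$ is a totally definite quaternion algebra. A lattice $\Lambda$ is \emph{integral} if $Q(\Lambda)\subseteq R$. In that case $\Clf(\Lambda)$ is the $R$-algebra generated by $\Lambda$, and $O$ is its even part. We use two standard facts \cite[\S\S4.5, 5.3, 22.2]{Voight}, over $F$ and over its completions.
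\begin{enumerate}
\item[(C1)] For $\alpha\in B^\times$, the map $g_\alpha(x)=\alpha x\alpha^{-1}$ preserves $V$, and $\alpha\mapsto g_\alpha$ induces an isomorphism $B^\times/F^\times\simeq\SO(V)$.
\item[(C2)] If $\Lambda$ has basis $e_1,e_2,e_3$, then the products $e_I=\prod_{i\in I}e_i$ for $I\subseteq\{1,2,3\}$, taken in increasing order, form a basis of $\Clf(\Lambda)$.
\end{enumerate}
Put $\Lambda^\sharp=\{y\in V:T(y,\Lambda)\subseteq R\}$. The \emph{half-discriminant} $\frakN$ is the integral ideal generated locally by $\frac12\det(T(e_i,e_j))$. Thus $2\frakN$ kills $\Lambda^\sharp/\Lambda$, and $\Lambda^\sharp/\Lambda\simeq R/2\frakN$ if this module is cyclic.

Let $W=\bigotimes_{v\mid\infty}(\Sym^{k_v-2}\C^2\otimes\det^{1-k_v/2})$, a unitary representation of $B^\times/F^\times\simeq\SO(V)$. For a character $\nu$ of $\prod_{\frakp\mid\frakN}\SO(\Lambda_\frakp)$, viewed on $\SO(\Lhat)$, the spaces of \emph{orthogonal} and \emph{quaternionic modular forms} are
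\begin{align*}
M_k(\SO(\Lhat),\nu)&=\{f\colon\SO(\Vhat)\to W: f(\gamma xu)=\nu(u)\,\gamma f(x)\text{ for }\gamma\in\SO(V),\ u\in\SO(\Lhat)\},\\
M_k(\Ohat)&=\{f\colon\Bhat^\times\to W: f(\gamma xu)=\gamma f(x)\text{ for }\gamma\in B^\times,\ u\in\Fhat^\times\Ohat^\times\}.
\end{align*}
The \emph{Atkin--Lehner group} $\AL(O_\frakp)=N_{B_\frakp^\times}(O_\frakp)/F_\frakp^\times O_\frakp^\times$ acts on $M_k(\Ohat)$ by right translation. Once we know that it has order $2$ for $\frakp\mid\frakN$, we write $w_\frakp$ for its generator and $M_k(\Ohat)^\eps$ for the subspace on which each $w_\frakp$ acts by $\eps_\frakp$.

The remaining notions are defined in the same way on both sides. The \emph{Hecke operators} at $\frakp\nmid\frakN$ are the double coset operators for $\SO(\Lambda_\frakp)$, respectively $F_\frakp^\times O_\frakp^\times$. The inner product is the integral of the pointwise one over $\SO(V)\backslash\SO(\Vhat)$, respectively $B^\times\Fhat^\times\backslash\Bhat^\times$. A form is \emph{Eisenstein} if it is invariant under the commutator subgroup of the adelic group. It is \emph{old} if it is a sum of forms, each invariant under $\widehat{O'}{}^\times$ (or its image in $\SO(\Vhat)$) for some order $O'\supsetneq O$. The \emph{cuspidal} and \emph{new} subspaces are the orthogonal complements of the Eisenstein and old subspaces.

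\section{The even Clifford order and the discriminant kernel}\label{sec:cliff}

In this section we describe the normalizer and the unit group of $O$ in terms of $\Lambda$. We complete at a prime $\frakp$ and omit it from the subscripts. The lattice $\Lambda$ is any integral lattice, with basis $e_1,e_2,e_3$.

\begin{lemma}\label{lem:norm}
An element $\alpha\in B^\times$ normalizes $O$ if and only if $g_\alpha\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
If $g_\alpha\Lambda=\Lambda$, then $\alpha$ normalizes $\Clf(\Lambda)$ and its even part. For the converse, (C2) shows that $x\wedge y\mapsto xy$ is an isomorphism $\bigwedge^2V\to B/F$ taking $\bigwedge^2\Lambda$ onto the image of $O$. It takes $\bigwedge^2g_\alpha$ to conjugation by $\alpha$. So if $\alpha$ normalizes $O$, the cofactor matrix of $g_\alpha$ lies in $\GL_3(R)$. Since $\det g_\alpha=1$, this matrix is the inverse transpose of $g_\alpha$, whence $g_\alpha\in\GL_3(R)$.
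\end{proof}

The \emph{discriminant kernel} of $\Lambda$ is the subgroup of $\SO(\Lambda)$ acting trivially on $\Lambda^\sharp/\Lambda$.

\begin{prop}\label{prop:units}
The image of $O^\times$ in $\SO(V)$ is the discriminant kernel of $\Lambda$.
\end{prop}

\begin{proof}
Let $C=\Clf(\Lambda)$. For $y\in V$, define the linear \emph{contraction} $\partial_y$ on $\Clf(V)$ by $\partial_yc=yc-(-1)^{|c|}cy$, for $c$ of parity $|c|$. For vectors $x_i\in V$, the Clifford relation gives
\[
\partial_y(x_1\cdots x_m)=\sum_{i=1}^m(-1)^{i-1}T(y,x_i)\,x_1\cdots x_{i-1}x_{i+1}\cdots x_m.
\]
Hence $\partial_yC\subseteq C$ for $y\in\Lambda^\sharp$. For $\alpha\in B^\times$ we have $\alpha y=g_\alpha(y)\alpha$, and therefore
\begin{equation}\label{eq:key}
\partial_y(c\alpha)=\bigl(\partial_yc+(-1)^{|c|}c\,(y-g_\alpha y)\bigr)\,\alpha.
\end{equation}

Suppose that $\alpha\in O^\times$. Then $g_\alpha\in\SO(\Lambda)$ by Lemma \ref{lem:norm}. For $y\in\Lambda^\sharp$, taking $c=1$ in \eqref{eq:key} gives $y-g_\alpha y=(\partial_y\alpha)\alpha^{-1}\in C\cap V=\Lambda$. So $g_\alpha$ lies in the discriminant kernel.

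Conversely, write an element of the discriminant kernel as $g_\alpha$, with $\alpha$ scaled to lie in $O\smallsetminus\frakp O$. By \eqref{eq:key}, the left ideal $C\alpha$ is stable under $\partial_y$ for every $y\in\Lambda^\sharp$. Write $\alpha=\sum_Ja_Je_J$ and choose $I$ maximal such that $a_I$ is a unit. If $y_1,y_2,y_3\in\Lambda^\sharp$ is the basis dual to $e_1,e_2,e_3$, then $\partial_{y_i}$ sends $e_J$ to $\pm e_{J\smallsetminus\{i\}}$ when $i\in J$, and to $0$ otherwise. Applying $\partial_{y_i}$ to $\alpha$ for each $i\in I$ therefore produces an element of $C\alpha$ congruent to $\pm a_I$ modulo $\frakp C$. Such an element is a unit of $C$, by the geometric series. Thus $C\alpha=C$, so $\alpha^{-1}\in C\cap B=O$.
\end{proof}

Together with (C1), this proves that \eqref{eq:seq} is exact.

\section{The radical character}\label{sec:rad}

In this section we suppose that $\Lambda^\sharp/\Lambda$ is cyclic and prove the main theorem.

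In \cite[\S6]{HTV}, the \emph{radical character} $\nu_\frakp$ is defined by the action of $\SO(\Lambda_\frakp)$ on $\rad(\Lambda_\frakp)/2\frakN\Lambda_\frakp$, where
\[
\rad(\Lambda_\frakp)=\{x\in\Lambda_\frakp:T(x,\Lambda_\frakp)\subseteq2\frakN R_\frakp\}.
\]
Since $2\frakN\Lambda_\frakp^\sharp\subseteq\Lambda_\frakp$, we have $\rad(\Lambda_\frakp)=2\frakN\Lambda_\frakp^\sharp$. Dividing by a generator of $2\frakN R_\frakp$, we see that $\nu_\frakp$ is the action on the discriminant module:
\[
\nu_\frakp\colon\SO(\Lambda_\frakp)\to\Aut(\Lambda_\frakp^\sharp/\Lambda_\frakp)=(R_\frakp/2\frakN R_\frakp)^\times.
\]

\begin{lemma}\label{lem:sign}
The image of $\nu_\frakp$ is $\{\pm1\}$. It has order $2$ if $\frakp\mid\frakN$ and is trivial otherwise.
\end{lemma}

\begin{proof}
We again omit the subscript $\frakp$. Write $\Lambda^\sharp=\Lambda+Ry$. Let $g\in\SO(\Lambda)$, say $gy=ay+x$ with $a\in R$ and $x\in\Lambda$. From $Q(gy)=Q(y)$ we get $(a^2-1)Q(y)\in R$, that is,
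\[
(a-1)(a+1)\,T(y,y)\in2R.
\]
The elements $a\pm1$ differ by $2$, so one of them divides $2$ in the valuation ring $R$. The other, call it $b$, satisfies $bT(y,y)\in R$. Then $T(by,\Lambda^\sharp)\subseteq R$, so $by\in\Lambda$. Hence $\nu_\frakp(g)=\pm1$.

Some $u\in\Lambda$ has $Q(u)\in R^\times$, since otherwise $\Lambda^\sharp/\Lambda$ would contain $\frakp^{-1}\Lambda/\Lambda\simeq(R/\frakp)^3$. The negative of the reflection in $u$,
\[
x\mapsto-x+\frac{T(x,u)}{Q(u)}\,u,
\]
lies in $\SO(\Lambda)$ and acts as $-1$ on $\Lambda^\sharp/\Lambda$. Finally, $-1\equiv1\pmod{2\frakN}$ in $R$ exactly when $\frakp\nmid\frakN$.
\end{proof}

For a sign vector $\eps$, let $\nu_\eps$ be the product of the $\nu_\frakp$ over the primes with $\eps_\frakp=-1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:norm} and Proposition \ref{prop:units}, the isomorphism $B_\frakp^\times/F_\frakp^\times\simeq\SO(V_\frakp)$ restricts to
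\[
N_{B_\frakp^\times}(O_\frakp)/F_\frakp^\times\simeq\SO(\Lambda_\frakp)\qquad\text{and}\qquad F_\frakp^\times O_\frakp^\times/F_\frakp^\times\simeq\ker\nu_\frakp.
\]
By Lemma \ref{lem:sign}, for $\frakp\mid\frakN$ the character $\nu_\frakp$ thus identifies $\AL(O_\frakp)$ with $\{\pm1\}$. For $\frakp\nmid\frakN$, the image of $O_\frakp^\times$ is all of $\SO(\Lambda_\frakp)$, so the local isomorphisms combine to give $\Bhat^\times/\Fhat^\times\simeq\SO(\Vhat)$.

The two spaces therefore consist of $\SO(V)$-equivariant functions on one and the same group. Such a function transforms by $\nu_\eps$ under $\SO(\Lhat)$ if and only if it is invariant under $\Ohat^\times$ and each $w_\frakp$ multiplies it by $\eps_\frakp$. This is the bijection. At $\frakp\nmid\frakN$ the level subgroups coincide, hence so do the Hecke operators. The inner products, the Eisenstein forms, and the old forms also coincide, by their definitions. The $w_\frakp$ are unitary and preserve the Eisenstein and old subspaces, so taking orthogonal complements commutes with passing to the $\eps$-eigenspace. The cuspidal and new subspaces therefore correspond.
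\end{proof}

\begin{remark}\label{rmk:nbr}
The usual operator $T_\frakp$ corresponds to the sum over Kneser's $\frakp$-neighbors. Indeed, for $\frakp\nmid\frakN$, Hensel's lemma gives a basis of $\Lambda_\frakp$ in which $Q=xy+cz^2$ with $c$ a unit. Then $e_1e_2$, $e_1e_3$, $c^{-1}e_3e_2$, $e_2e_1$ are matrix units for $O_\frakp\simeq\M_2(R_\frakp)$, and $\diag(\varpi,1)$ sends $(e_1,e_2,e_3)$ to $(\varpi e_1,\varpi^{-1}e_2,e_3)$. So the $\Nm\frakp+1$ cosets in its double coset carry $\Lambda$ to distinct $\frakp$-neighbors. These are all the neighbors, as there is one for each isotropic line in $\Lambda/\frakp\Lambda$ \cite{GV}.
\end{remark}

\begin{remark}\label{rmk:ideal}
We may allow $Q(\Lambda)\subseteq\fraka$ for a fractional ideal $\fraka$, putting $\Lambda^\sharp=\{y:T(y,\Lambda)\subseteq\fraka\}$ and $O=R+\fraka^{-1}\Lambda\Lambda$. If $a$ generates $\fraka R_\frakp$, then $\Lambda_\frakp$ is integral for $a^{-1}Q$, with dual $\Lambda_\frakp^\sharp$. The map $xy\mapsto a^{-1}xy$ identifies its even Clifford order with $O_\frakp$, compatibly with the actions on $V_\frakp$. Define $\frakN$ locally using $a^{-1}Q$. Then Theorem \ref{thm:main} holds with the same proof. This extension is needed to reach levels that are not squares in the narrow class group.
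\end{remark}

\begin{remark}
Section \ref{sec:cliff} did not use cyclicity. So for every integral ternary lattice, $M_k(\Ohat)$ is the space of orthogonal forms whose level is the discriminant kernel, and $\AL(O_\frakp)$ is the image of $\SO(\Lambda_\frakp)$ in $\Aut(\Lambda_\frakp^\sharp/\Lambda_\frakp)$.
\end{remark}

\section{Hilbert modular forms and the algorithm}\label{sec:alg}

In this section we deduce Theorem \ref{thm:alg}. We choose an order and a lattice, recall the passage to Hilbert modular forms, and then give the algorithm.

Let $\frakD=(1)$ if $[F:\Q]$ is even. Otherwise, let $\frakD$ be a prime that divides $\frakN$ to an odd power. Let $B$ be the totally definite quaternion algebra of discriminant $\frakD$. Put $S_\frakp=R_\frakp\times R_\frakp$ for $\frakp\nmid\frakD$, and let $S_\frakp$ be the unramified quadratic extension of $R_\frakp$ for $\frakp\mid\frakD$. Choose an order $O\subset B$ such that for every $\frakp$, with $e=\ord_\frakp\frakN$,
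\[
O_\frakp=S_\frakp\oplus S_\frakp j,\qquad j^2=\varpi^e,\qquad js=\overline sj\quad(s\in S_\frakp).
\]
This is an Eichler order of level $\frakp^e$ when $\frakp\nmid\frakD$. When $\frakp\mid\frakD$, it is the sum of $S_\frakp$ and $\varpi^{(e-1)/2}$ times the maximal order. Every order containing $O_\frakp$ has the same shape, with smaller exponent.

Let $V\subset B$ be the trace zero subspace with $Q=\nrd$. Its even Clifford algebra is identified with $B$ by sending the Clifford product of $x$ and $y$ to $-xy$. Put
\[
\Lambda=\{x\in V:\trd(xO)\subseteq R\}.
\]
Since $S_\frakp$ is self-dual for the trace, $\Lambda_\frakp=R_\frakp\theta\oplus S_\frakp j^{-1}$, where $\theta\in S_\frakp^\times$ has trace zero. We compute
\[
-\varpi^eQ(z\theta+sj^{-1})=\theta^2\varpi^ez^2+s\overline s\qquad\text{and}\qquad R_\frakp+\varpi^e\Lambda_\frakp\Lambda_\frakp=O_\frakp.
\]
So Remark \ref{rmk:ideal} applies with $\fraka=\frakN^{-1}$: the discriminant module is $R/2\frakN$ and the even Clifford order is $O$. For $\frakp\mid\frakN$, the element $j$ normalizes $O_\frakp$ and is not in $F_\frakp^\times O_\frakp^\times$, so it represents $w_\frakp$.

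Let $\delta$ be the sign vector that is $-1$ exactly at the primes dividing $\frakD$. The next statement is known, and we indicate how it is assembled from the literature.

\begin{theorem}[Eichler, Shimizu, Jacquet--Langlands]\label{thm:JL}
There is an isomorphism of Hecke modules $\Snew_k(\Ohat)^{\delta\eps}\simeq\Snew_k(\widehat\Gamma_0(\frakN))^\eps$.
\end{theorem}

\begin{proof}
By \cite[\S16]{JL}, the space $S_k(\Ohat)$ is the orthogonal sum of the $\Ohat^\times$-invariants in the finite parts of the transfers $\pi'$ to $B^\times$. Here $\pi$ runs once over the cuspidal automorphic representations of $\PGL_2$ of weight $k$ that are discrete series at the primes dividing $\frakD$. Let $c$ be the conductor exponent of $\pi_\frakp$. Let $\epsilon(\pi_\frakp)$ be its root number, which equals the Atkin--Lehner eigenvalue of its new vector \cite{Schmidt}. The local invariants are as follows.
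\begin{itemize}
\item If $\frakp\nmid\frakD$, the $O_\frakp^\times$-invariants are zero for $c>e$, a line for $c=e$, and spanned by invariants of larger orders for $c<e$ \cite{Casselman}. The element $j$ is the Atkin--Lehner matrix.
\item If $\frakp\mid\frakD$, the $O_\frakp^\times$-invariants are nonzero exactly when $c$ is odd and $c\le e$. They then form the line fixed by the torus $F_\frakp^\times S_\frakp^\times$ \cite[\S3]{Martin}. The nontrivial coset in the normalizer of this torus, which contains $j$, acts on that line by $-\epsilon(\pi_\frakp)$ \cite[Theorem 4]{Prasad}; see also \cite[Theorem 1.1]{ALMSY}.
\end{itemize}
A generic representation of $\PGL_2(F_\frakp)$ with odd conductor exponent is discrete series. So the new subspace has one line for each $\pi$ of weight $k$ and conductor $\frakN$, and $w_\frakp$ acts on this line by $\delta_\frakp\epsilon(\pi_\frakp)$.
\end{proof}

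Put $\nu=\nu_{\delta\eps}$. By Theorems \ref{thm:main} and \ref{thm:JL}, it remains to compute the new cuspidal subspace of $M_k(\SO(\Lhat),\nu)$. We work over a number field over which $W$ is defined.

\begin{alg}\label{alg:main}
Given $F$, $k$, $\frakN$, and $\eps$ as in Theorem \ref{thm:alg}, proceed as follows.
\begin{enumerate}
\item Compute $B$, $O$, and $\Lambda$, using the algorithms of \cite{matring} for Hilbert symbols, maximal orders, and local splittings.
\item Using neighbors at primes not dividing $\frakN$ \cite{GV}, compute representatives $\Lambda_i=x_i\Lambda$ $(1\le i\le h)$ for the classes in the genus, with $x_i\in\SO(\Vhat)$ trivial at the primes dividing $\frakN$. Compute the finite groups $\SO(\Lambda_i)$. Store a form $f$ as the tuple $(f(x_i))_i$, subject to $\gamma f(x_i)=\nu(\gamma)f(x_i)$ for $\gamma\in\SO(\Lambda_i)$.
\item Compute a basis for the space of $f$ that are orthogonal to the Eisenstein forms and satisfy $\sum_{u\in\widehat{O'}{}^\times/\Ohat^\times}f(xg_u)=0$ for all orders $O'\supsetneq O$ and all $x$.
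\item For $\frakp\nmid\frakN$, write each $\frakp$-neighbor $\Pi$ of $\Lambda_i$ as $\gamma_\Pi\Lambda_{i(\Pi)}$ with $\gamma_\Pi\in\SO(V)$, and compute
\[
(T_\frakp f)(x_i)=\sum_\Pi\nu(\gamma_\Pi)\,\gamma_\Pi f(x_{i(\Pi)}).
\]
Obtain the $T_\frakn$ from the $T_\frakp$ by the Hecke recurrences.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
A form can be evaluated anywhere by an isometry test: if $x\Lambda=\gamma\Lambda_i$, then
\[
f(x)=\nu(x_i^{-1}\gamma^{-1}x)\,\gamma f(x_i).
\]
With Remark \ref{rmk:nbr}, this gives the formula in step 4.

The sums in step 3 are multiples of the orthogonal projections onto the forms of level $O'$, so they all vanish exactly when $f$ is new. There are finitely many $O'$, and it suffices to test one $x$ in each of the finitely many classes in $B^\times\backslash\Bhat^\times/\Ohat^\times$. Nonzero Eisenstein forms occur only in weight $(2,\dots,2)$, where they are functions of the reduced norm in the narrow class group modulo squares. So step 3 is a finite linear algebra problem, and the algorithm is correct.

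Now fix $F$, $\frakN$, and $k$. Steps 1--3 do not depend on $\frakp$. Step 4 treats $h(\Nm\frakp+1)$ neighbors and compares each with at most $h$ lattices. The neighbors are listed from the points of $h$ conics modulo $\frakp$ in $\widetilde O(\Nm\frakp)$ bit operations, each with a $\Z$-basis of $O(\log\Nm\frakp)$ bits.

To find $\gamma_\Pi$, fix three $F$-independent vectors in each $\Lambda_i$. Their possible images in $\Pi$ have bounded length for $\Tr_{F|\Q}Q$. The number of such vectors is bounded, because $\Pi$ is isometric to one of the $\Lambda_i$. Lattice reduction \cite{LLL} in the fixed rank $3[F:\Q]$ finds them in time polynomial in $\log\Nm\frakp$, and we test all triples.

The entries of the $\gamma_\Pi$ are bounded at the real places and have a common denominator dividing a fixed multiple of $\Nm\frakp$. So their matrices on $W$, and the sums in step 4, have entries of $O(\log\Nm\frakp)$ bits. The total cost is $\widetilde O(\Nm\frakp)$, which gives the stated bound when $d\ge1$. When $d=0$ there is nothing to compute.
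\end{proof}

\end{document}
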